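\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[$K_1$ of Gubeladze's monoid algebra]
{$K_1$ of Gubeladze's monoid algebra by matrix operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}\emph{Abstract.}
Krishna and Sarwar proved that $R[x,y,u,v]/(xy-uv)$ has the same $K_1$ as $R$
whenever $R$ is a commutative Noetherian regular $\Q$-algebra. We give a short
proof by explicit operations on matrices. It quotes nothing beyond the
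classical homotopy invariance of $K_0$ and $K_1$ for regular rings, and it
does not require $R$ to contain $\Q$.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
By theorems of Grothendieck and of Bass, Heller and Swan \cite{BHS}, adjoining
polynomial variables to a regular ring changes neither $K_0$ nor $K_1$.
Since a polynomial ring is the algebra of a free commutative monoid, one may
ask which other monoids have this property.

For $K_0$ there are many: Gubeladze \cite{Gub-0} proved that finitely generated
projective modules over a normal affine monoid algebra over a field are free.
The group $K_1$ is more sensitive. Srinivas \cite{Srinivas} found that
$SK_1(k[x,y,z]/(xy-z^2))$ is non-zero when $k$ is algebraically closed and
${\rm char}(k) \neq 2$, and Gubeladze \cite{Gub-1} removed the restrictions
on the field $k$. He asked whether a normal affine monoid $M$ without
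non-trivial units has to be free if $k[M]$ is $K_1$-regular and has trivial
$SK_1$. Here a ring $A$ is called $K_1$-regular if
$K_1(A) \to K_1(A[t_1, \ldots, t_n])$ is bijective for every $n$.
The test case he proposed (see \cite[\S~1]{KS} for the history) is
\begin{equation}\label{eqn:RM}
R[M] = R[z_1z_3,\ z_2z_4,\ z_1z_4,\ z_2z_3] \simeq
\frac{R[x,y,u,v]}{(xy-uv)}.
\end{equation}
In what follows, $R[M]$ always stands for this algebra.

\subsection{Gubeladze's question}
Krishna and Sarwar \cite[Theorem~1.1]{KS} answered the question in the negative
by establishing the next theorem for rings containing $\Q$. Our purpose is to
give an elementary proof, which has no use for that hypothesis.

\begin{thm}\label{thm:Main-1}
For every commutative Noetherian regular ring $R$, the natural map
$K_1(R) \to K_1(R[M])$ is an isomorphism.
\end{thm}

\begin{cor}\label{cor:reg}
For every such $R$, the ring $R[M]$ is $K_1$-regular.
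\end{cor}

The monoid $M$ has rank three and four irreducible elements, so it is not
free. It is therefore a counter-example over every field.

\subsection{Non-regular coefficients}
Regularity enters only through the $K$-theory of polynomial rings.
What the matrix argument proves is the following.

\begin{thm}\label{thm:Main-2}
Let $R$ be a commutative ring for which $K_0(R) \to K_0(R[u,v])$ is
bijective. Then the map
\[
K_1(R[x,u,v]) \oplus K_1(R[y,u,v]) \to K_1(R[M])
\]
induced by the two inclusions is surjective.
\end{thm}

\subsection{Earlier methods}
The proof in \cite{KS} blows up the vertex of the cone, passes to cyclic
homology by pro-descent, and computes Andr{\'e}-Quillen homology on the
thickenings of the exceptional divisor. (That paper also discusses higher
$K$-groups and a question of Lindel, which we do not consider.)

Over fields of characteristic zero, there are general theories which bear on
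the problem. Corti{\~n}as, Haesemeyer, Walker and Weibel \cite{CHWW} describe
the $K$-theory of cones by means of $cdh$-descent and cyclic homology.
Shen \cite{Shen} relates $K$-regularity to higher Du Bois singularities. As the
three-dimensional node is $1$-Du Bois \cite{FL}, this recovers the
$K_1$-regularity of $\C[M]$. Haesemeyer and Henderson-Walshe \cite{HH} show
that a singular affine toric variety in characteristic zero is never
$K_2$-regular, so Corollary~\ref{cor:reg} does not extend to $K_2$.

Closer in spirit to our argument is Kn{\"o}rrer periodicity \cite{Knorrer},
which compares the hypersurfaces $xy=f$ and $f=0$. Pavic and Shinder \cite{PS}
apply Orlov's version of it to the $K$-theory of singularity categories.
This principle suggested that we look at the coordinate axes $uv=0$.
None of the results in this subsection is used below.

\subsection{Outline of the proofs}
We regard $R[M]$ as a subring of the Laurent polynomial ring $B[x,x^{-1}]$,
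where $B = R[u,v]$ and $y = uv/x$. The classical computation of
$K_1(B[x,x^{-1}])$ (\cite{BHS}, \cite[Chap.~XII]{Bass}) makes a matrix linear
in $x$ by Higman's trick \cite{Higman} and then factors it.
Lemmas~\ref{lem:linear} and~\ref{lem:factor} are taken from this method.
Our observation, in \S~\ref{sec:Gen}, is that it can be carried out without
leaving the subring. Apart from matrices over $B[x]$ and $B[y]$, it leaves one
family of generators, attached to pairs of idempotent matrices. In
\S~\ref{sec:MT} we dispose of these by restricting to the axes $u=0$ and $v=0$.
The background is collected in \S~\ref{sec:Review}.

\section{Review of $K_1$ and of the monoid algebra}\label{sec:Review}
All rings of scalars are commutative with unit. Matrices act on column vectors.
We write $K_1$ additively, and $[g]$ is the class of an invertible matrix $g$.

\subsection{Classical facts}
The one theorem that we quote is the following; see \cite{BHS} or
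\cite[II.7.8 and III.3.8]{Weibel}.

\begin{thm}[Grothendieck; Bass--Heller--Swan]\label{thm:BHS}
If $R$ is Noetherian and regular, then
$K_i(R) \to K_i(R[t_1, \ldots, t_n])$ is bijective for $i = 0,1$ and all $n$.
\end{thm}

No bound on the Krull dimension is needed here. The hypothesis is that every
finitely generated $R$-module has finite projective dimension, and by
quasi-compactness this holds as soon as all local rings of $R$ are regular.

Let $a,b,c$ be matrices of compatible sizes over a ring $A$, with $a+bc$
invertible. The factorization
\[
\begin{pmatrix} a & -b \\ c & 1 \end{pmatrix} =
\begin{pmatrix} 1 & -b \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} a+bc & 0 \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ c & 1 \end{pmatrix}
\]
shows that the matrix on the left is invertible and that
\begin{equation}\label{eqn:Schur}
[a+bc] = \left[\begin{pmatrix} a & -b \\ c & 1 \end{pmatrix}\right]
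\quad \text{in } K_1(A).
\end{equation}
Taking $a=1$ and conjugating by the permutation of the two blocks, we obtain
Vaserstein's identity
\begin{equation}\label{eqn:swap}
[1+bc] = [1+cb] \quad \text{in } K_1(A).
\end{equation}

\subsection{The algebra $xy=f$}\label{sec:A}
Let $B$ be a ring, let $f \in B$ be a non-zero-divisor, and put
\[
A = B[x,y]/(xy-f).
\]
For $B = R[u,v]$ and $f = uv$, this is $R[M]$.
The $B$-module $A$ is spanned by $1$ and the $x^i, y^i$ with $i \ge 1$.
Their images under $y \mapsto fx^{-1}$ are linearly independent in
$B[x,x^{-1}]$. We may thus view $A$ as a subring of $B[x,x^{-1}]$, and we do
all computations in the larger ring. The subrings $B[x]$ and $B[y]$ of $A$ are
polynomial rings over $B$. Note that
\begin{equation}\label{eqn:neg}
\text{if } \textstyle\sum_i b_ix^i \in A \text{ with } b_i \in B,
\text{ then } b_i \in fB \text{ for all } i<0.
\end{equation}

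For an idempotent $e \in \Mat_n(B)$, we set
\[
x^e = (1-e) + ex, \qquad x^{-e} = (1-e) + ex^{-1}.
\]
These matrices are inverse to each other over $B[x,x^{-1}]$.
We call an idempotent {\sl standard} if it is diagonal with entries in
$\{0,1\}$.

\section{Analysis of $K_1(A)$}\label{sec:Gen}
In this section, $B$ and $f$ are as general as in \S~\ref{sec:A}.

\begin{lem}\label{lem:linear}
Every class in $K_1(A)$ has a representative $g \in \GL_n(A)$, for some $n$,
such that $x^pg = l_0 + l_1x$ with $p$ a standard idempotent and
$l_0, l_1 \in \Mat_n(B)$.
\end{lem}
\begin{proof}
Say that a matrix has degree $\le d$ if it involves only the powers $x^i$ with
$|i| \le d$. An invertible matrix over $A$ of degree $\le d$, where $d \ge 1$,
can be written as $a + bx^d + cy^d$. Here $a$ is a matrix over $A$ of degree
$\le d-1$, and $b,c$ are matrices over $B$. By \eqref{eqn:Schur}, it has the
same class as
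\[
\begin{pmatrix}
a & -bx^{d-1} & -cy^{d-1} \\
x & 1 & 0 \\
y & 0 & 1
\end{pmatrix}.
\]
If $d \ge 2$, this matrix has degree $\le d-1$, so by induction we may take
$d=1$. In that case, let $g$ be the displayed matrix. Its first block row has
entries in $B$, and its last block row becomes $(f,0,x)$ after multiplication
by $x$. Hence the block matrix $p = {\rm diag}(0,0,1)$ has the required
property.
\end{proof}

\begin{lem}\label{lem:factor}
Let $L = l_0 + l_1x$, with $l_0,l_1 \in \Mat_n(B)$, be invertible over
$B[x,x^{-1}]$. Then
\[
L = x^e\,(1+\nu x^{-1})\,w,
\]
where $e \in \Mat_n(B)$ is idempotent, $\nu = e\nu e \in \Mat_n(B)$ is
nilpotent, and $w \in \GL_n(B[x])$.
\end{lem}
\begin{proof}
Setting $x=1$ shows that $l_0+l_1 \in \GL_n(B)$. After multiplying $L$ on the
right by $(l_0+l_1)^{-1}$, we may assume that $L = (1-m) + mx$.
Write $L^{-1} = \sum_i c_ix^i$, with $c_i = 0$ for $|i| \ge N$. Then
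\[
(1-m)c_0 + mc_{-1} = 1, \qquad (1-m)c_i + mc_{i-1} = 0 \quad (i \neq 0).
\]
The relations with $i \ne 0$ give
\[
m^Nc_0 = (m-1)^Nc_N = 0, \qquad (1-m)^Nc_{-1} = (-m)^Nc_{-N-1} = 0.
\]
Multiplying the first relation on the left by $m^N(1-m)^N$, we get
$m^N(1-m)^N = 0$.

By the Chinese remainder theorem, the commutative subring
$\Z[m] \subset \Mat_n(B)$ is a product $S_1 \times S_0$, in which
$m = (m_1,m_0)$ with $1-m_1$ and $m_0$ nilpotent. In
$S_1[x] \times S_0[x]$, put
\[
e = (1,0), \qquad \nu = (m_1^{-1}-1,\ 0), \qquad
w = (m_1,\ 1+m_0(x-1)).
\]
Then $\nu$ is nilpotent, $w$ is a unit, and
$x^e(1+\nu x^{-1})w = (x+m_1^{-1}-1,\ 1)\,w = L$.
\end{proof}

\begin{prop}\label{prop:gen}
The group $K_1(A)$ is generated by the images of $K_1(B[x])$ and $K_1(B[y])$,
together with the classes of those matrices $x^{-p}x^e$ which lie in
$\GL_n(A)$. Here $n \ge 1$, and $p,e \in \Mat_n(B)$ are idempotents with $p$
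standard.
\end{prop}
\begin{proof}
Choose $g$ and $p$ as in Lemma~\ref{lem:linear}, and apply
Lemma~\ref{lem:factor} to $x^pg$. Since $w \in \GL_n(B[x])$, we may replace
$g$ by $gw^{-1}$, so that
\[
g = x^{-p}x^e(1+\nu x^{-1}) \in \GL_n(A).
\]
Write $g^{-1} = \sum_i d_ix^i$. As $\nu = \nu e$, we have
\[
g^{-1}x^{-p} = (1+\nu x^{-1})^{-1}x^{-e}
= (1-e) + ex^{-1} - \nu x^{-2} + \nu^2x^{-3} - \cdots .
\]
The coefficient of $x^{-2}$ gives $-\nu = d_{-2}(1-p) + d_{-1}p$.
By \eqref{eqn:neg}, it follows that $\nu = f\mu$ for some $\mu \in \Mat_n(B)$.
Thus $\nu x^{-1} = \mu y$ is a nilpotent matrix over $B[y]$, and
$1+\nu x^{-1} \in \GL_n(B[y])$. Consequently $x^{-p}x^e \in \GL_n(A)$ and
$[g] = [x^{-p}x^e] + [1+\mu y]$.
\end{proof}

\section{The main theorems}\label{sec:MT}
We now take $B = R[u,v]$ and $f = uv$, so that $A = R[M]$.

\subsection{Restriction to the coordinate axes}
The following lemma holds for every commutative ring $R$.

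\begin{lem}\label{lem:axes}
Let $p$ be a standard idempotent, and let $h \in \GL_n(B)$ be such that
$x^{-p}hx^p \in \GL_n(A)$. Then $[x^{-p}hx^p]$ lies in the image of
$K_1(B[x]) \to K_1(A)$.
\end{lem}
\begin{proof}
Write $h = h(u,v)$ and put
\[
\wt{h} = h(u,0)\,h(0,0)^{-1}\,h(0,v) \in \GL_n(B).
\]
The substitutions $u \mapsto 0$ and $v \mapsto 0$ are ring endomorphisms of
$B[x,x^{-1}]$ which fix $x^{\pm p}$. Each of them kills $y = uvx^{-1}$, and so
carries $\GL_n(A)$ into $\GL_n(B[x])$. Applying them and their composite to
$x^{-p}hx^p$, we find that
\[
x^{-p}\,\wt{h}\,x^p \in \GL_n(B[x]).
\]

The matrices $h$ and $\wt{h}$ agree at $u=0$ and at $v=0$. Hence
$h\wt{h}^{-1} = 1+fc$ for some $c \in \Mat_n(B)$. Both $x^p$ and
$fx^{-p} = f(1-p)+yp$ have entries in $A$. We can therefore apply
\eqref{eqn:swap} over $A$, and obtain
\[
[x^{-p}hx^p] - [x^{-p}\,\wt{h}\,x^p]
= [1+(fx^{-p}c)\,x^p] = [1+x^p\,(fx^{-p}c)] = [1+fc].
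\]
The last class comes from $K_1(B)$, which proves the lemma.
\end{proof}

\subsection{$K_1$ of $R[M]$}

\begin{proof}[Proof of Theorem~\ref{thm:Main-2}]
By Proposition~\ref{prop:gen}, it is enough to treat
$g = x^{-p}x^e \in \GL_n(A)$ with $p$ standard. The coefficients of $x^{-1}$ in
$g$ and $g^{-1}$ are $p(1-e)$ and $e(1-p)$. By \eqref{eqn:neg}, they vanish at
$u=v=0$. So $e_0 = e(0,0)$ satisfies $p = pe_0$ and $e_0 = e_0p$. This says
that $e_0$ and $p$ have the same kernel in $R^n$, so their images are
isomorphic.

By hypothesis, evaluation at $u=v=0$ is an isomorphism $K_0(B) \to K_0(R)$.
Hence $eB^n$ and $pB^n$ have the same class in $K_0(B)$, and so do their
complements. For large $r$, the idempotents $e \oplus 1_r \oplus 0_r$ and
$p \oplus 1_r \oplus 0_r$ then have isomorphic images and isomorphic kernels,
so they are conjugate over $B$. Passing to these idempotents replaces $g$ by
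$g \oplus 1_{2r}$. We may thus assume that $e = hph^{-1}$ with
$h \in \GL_n(B)$.

Now $x^{-p}hx^p = gh \in \GL_n(A)$. By Lemma~\ref{lem:axes}, the class
$[g] = [x^{-p}hx^p] - [h]$ comes from $K_1(B[x])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-1}]
By Theorem~\ref{thm:BHS}, the hypothesis of Theorem~\ref{thm:Main-2} holds, and
$K_1(R)$ maps onto both $K_1(R[x,u,v])$ and $K_1(R[y,u,v])$. So
$K_1(R) \to K_1(R[M])$ is surjective. It is injective because sending
$x,y,u,v$ to zero retracts $R[M]$ onto $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
The ring $R' = R[t_1, \ldots, t_n]$ is Noetherian and regular, and
$R'[M] = R[M][t_1, \ldots, t_n]$. By Theorems~\ref{thm:Main-1}
and~\ref{thm:BHS}, the maps from $K_1(R)$ to $K_1(R[M])$ and to $K_1(R'[M])$
are bijective. Hence so is $K_1(R[M]) \to K_1(R'[M])$.
\end{proof}

\begin{remk}
Srinivas' cone is the case $B = k[z]$, $f = z^2$ of \S~\ref{sec:A}. Every step
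above applies to it except Lemma~\ref{lem:axes}. The formula for $\wt{h}$ lifts
any invertible matrix over $R[u,v]/(uv)$ to an invertible matrix over $R[u,v]$,
whereas the unit $1+z$ of $k[z]/(z^2)$ does not lift to a unit of $k[z]$.
\end{remk}

\end{document}
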